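\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Ff}{\mathfrak{F}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{\textbf{A note on Haag duality for generalized free fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haag duality identifies the commutant of the algebra of a spacetime region with the algebra of its causal complement. It holds on causal diamonds for the free scalar field, and it is known to fail for some generalized free fields. We compute the commutant on causal diamonds for every scalar generalized free field in three or more spacetime dimensions, with no mass gap and no decay assumption on the mass measure. For a single mass the formula is Araki's theorem. We then determine for which regions duality holds. The answer depends on one length $T$, the exponential type of the mass measure. If $T=0$, a region satisfies duality exactly when it does so for almost all of the constituent free fields. If $T>0$, wedges are the only causally complete regions, nonempty and with nonempty complement, that satisfy it. Finally, the dual algebra of a double cone of radius $r$ lies in the algebra of the concentric double cone of radius $R$ if and only if $R^2\geq r^2+T^2$.
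\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory each open region $\Oc$ of spacetime carries a von Neumann algebra $N(\Oc)$. Locality says that $N(\Oc')$, the algebra of the causal complement, commutes with $N(\Oc)$. We are concerned with the stronger property
\[
N(\Oc)'=N(\Oc')\qquad\qquad\text{(Haag duality)}.
\]
Araki proved it for the free scalar field on causal diamonds \cite{A63,A64}. Eckmann and Osterwalder gave a proof by modular theory \cite{EO}, which Garbarz and Palau simplified as part of a self-contained account \cite{GP}. There are also relative \cite{Ca} and thermal \cite{GS} versions.

These results concern a field with one mass. The general Gaussian scalar Wightman field is the \emph{generalized free field}, a superposition of free fields governed by a mass measure $\rho$. It always satisfies duality on wedges \cite{BW,GY}, but it may violate the time-slice axiom \cite{HS}. Landau described its double cone algebras by time-zero fields in one more dimension, and showed that duality holds for exponentially decaying $\rho$ and fails for some other measures \cite{La}. Garber proved that, given a mass gap, duality is equivalent to the time-slice axiom, and gave necessary and sufficient conditions for both \cite{Ga}. When $\rho$ is a power law the field has a realization in anti-de Sitter space, which explains geometrically why duality generically fails \cite{DR,BCM,HSSS}. For a general $\rho$, to our knowledge, two questions have remained open. What is the commutant when duality fails? For which regions does it fail?

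To state the answers, let $\phi_h$ be the field in which the component of mass $m$ is multiplied by a real function $h\in L^2(\rho)$. We say that $h$ \emph{has gap $a$} if the distribution $\int h(m)\cos(ms)\,d\rho(m)$ vanishes for $|s|<a$. Every $h$ has gap $0$. Let $T\in[0,\infty]$ be the supremum of the gaps of nonzero functions $h$, and let
\begin{equation}\label{Oa}
\Oc^{(a)}=\inte\{x:\ (x-y)^2<a^2\ \text{ for all }y\in\Oc\},\qquad \Oc'=\Oc^{(0)}.
\end{equation}
We prove the following, for every $\rho$.

\begin{itemize}
\item[(I)] Let $\Oc$ be a causal diamond whose base has a boundary of $\sigma$-finite surface measure, for instance a piecewise smooth one. Then
\[
N(\Oc)'=\{e^{i\phi_h(g)}:\ a\geq0,\ h\text{ has gap }a,\ \supp g\subset\Oc^{(a)}\}''.
\]
For a single mass only $a=0$ contributes, and this is Haag duality.
\item[(II)] Let $\Oc$ be any open region with $\Oc$ and $\Oc'$ nonempty. If $T=0$, duality holds for $\Oc$ if and only if it holds for the free field of mass $m$ for $\rho$-almost every $m$. If $T>0$, it holds if and only if $\Oc''$ is a wedge and $N(\Oc)=N(\Oc'')$.
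\item[(III)] For concentric double cones, $N(D_r')'\subset N(D_R)$ if and only if $R^2\geq r^2+T^2$.
\end{itemize}

One consequence is a spectral criterion for duality on double cones, namely $T=0$. In the presence of a mass gap, the existence of such a criterion is due to Garber. What we consider new is formula (I), the rigidity of wedges in (II), and the exact law (III). Several tools are borrowed. The extra dimension and the hyperboloids in \eqref{Oa} come from the Jost--Lehmann--Dyson representation \cite{JL,Dy} and from \cite{La}. The number $T$ is the exponential type of harmonic analysis \cite{BS,Po}, which Gesteau and Liu have related to the commutants of time-band algebras \cite{GL}.

In Section 2 we introduce the one-particle space, the initial conditions and the type. In Section 3 we study which mass profiles can be localized inside and outside a region. Section 4 contains the main proofs, at the level of first quantization. In Section 5 we pass to von Neumann algebras, obtain (I)--(III) and give examples. Two technical lemmas are proved in the appendices. The notation is close to that of \cite{A64,GP}.

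\section{Generalized free fields in a nutshell}

Spacetime is $\R^{1+d}$ with $d\geq2$. We write $x=(t,\vec x)$ and $x^2=t^2-|\vec x|^2$. All test functions are real. A wedge is a Poincar\'e transform of $\{x^1>|t|\}$, and $D_R=\{|t|+|\vec x|<R\}$.

The mass measure $\rho\neq0$ is a positive measure on $[0,\infty)$ with $\int(1+m)^{-n}d\rho<\infty$ for some $n$. We denote by $\Kc$ the real Hilbert space $L^2(\rho)$, with inner product $(\,,\,)_\rho$ and norm $|\cdot|_\rho$.

\subsection{The one-particle space}

Let $\omega=(|\vec p|^2+m^2)^{1/2}$ and
\[
L=L^2\big(\R^d\times[0,\infty),\ \omega^{-1}d^dp\,d\rho(m)\big).
\]
We call $H$ the same space regarded as real, with symplectic form $\sigma=\operatorname{Im}(\,,\,)_L$. The symplectic complement of a real subspace $Y$ is $Y'$. One has $Y''=\overline Y$.

A test function $f$ defines the vector
\[
Ef(\vec p,m)=(2\pi)^{-d/2}\int f(t,\vec x)\,e^{i\omega t-i\vec p\cdot\vec x}\,dt\,d^dx .
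\]
Since $|\vec p|^{-1}$ is locally integrable, $\int|Ef|^2\omega^{-1}d^dp$ is a bounded and rapidly decreasing function of $m$. Hence the product $hEf$ lies in $H$ if $h$ is a bounded real function of $m$, or if $h\in\Kc$, and it depends continuously on $h\in\Kc$. For such profiles,
\begin{equation}\label{comm}
\sigma(hEf,kEg)=-\int h\,k\,\Delta_m(f,g)\,d\rho(m),\qquad
\Delta_m(f,g)=\iint f(x)\Delta_m(x-y)g(y)\,dx\,dy,
\end{equation}
where $\Delta_m(x)=(2\pi)^{-d}\int\omega^{-1}\sin(\omega t)e^{i\vec p\cdot\vec x}d^dp$.

The distribution $\Delta_m$ is odd, vanishes at spacelike points, and has the origin in its support. For $m>0$ it is given inside the forward cone by
\[
\tfrac12(2\pi)^{-\nu}(m/\tau)^{\nu}J_{-\nu}(m\tau),\qquad \tau=\sqrt{x^2},\quad\nu=\tfrac{d-1}2 .
\]
So for $m>0$ its support contains every timelike vector.

\subsection{The spaces of initial conditions}

Let $\Ff_\varphi$ and $\Ff_\pi$ be the spaces of real $F(\vec x,m)$ and $G(\vec x,m)$ with finite norms
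\[
\|F\|_\varphi^2=\int\omega^{-1}|\hat F|^2\,d^dp\,d\rho,\qquad
\|G\|_\pi^2=\int\omega\,|\hat G|^2\,d^dp\,d\rho .
\]
The hat is the unitary Fourier transform in $\vec x$. These spaces are dual under $\langle F,G\rangle=\int\overline{\hat F}\hat G\,d^dp\,d\rho$. Splitting a vector into its even and odd parts under $\xi(\vec p,m)\mapsto\overline{\xi(-\vec p,m)}$, we can write it uniquely as $\xi=\hat F+i\omega\hat G$. This identifies $H$ with $\Ff_\varphi\oplus\Ff_\pi$, and
\begin{equation}\label{sympl}
\sigma\big((F_1,G_1),(F_2,G_2)\big)=\langle F_1,G_2\rangle-\langle F_2,G_1\rangle .
\end{equation}
By Hardy's inequality \eqref{hardy}, each $G\in\Ff_\pi$ is a locally square integrable function $\vec x\mapsto G(\vec x)\in\Kc$.

Let $u\in C_0^\infty(\R^d)$ and $h\in\Kc$, and let $\delta_n\in C_0^\infty(\R)$ be an approximate identity in $t$. Dominated convergence gives
\begin{equation}\label{sharp}
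hE(\delta_n\otimes u)\to(u\otimes h,0),\qquad hE(-\delta_n'\otimes u)\to(0,u\otimes h),
\end{equation}
where the second limit is asserted when $(1+m)h\in\Kc$.

\subsection{The type of the mass measure}

For an even function $v\in C_0^\infty(\R)$ put $\tilde v(m)=\int v(s)\cos(ms)\,ds$, and define
\[
\Ec_a=\{\tilde v:\ \supp v\subset(-a,a)\}\subset\Kc,\qquad \Ec_0=\{0\}.
\]
Thus $h$ has gap $a$ exactly when $h\in\Ec_a^\perp$, and
\[
T=\sup\{a\geq0:\ \Ec_a^\perp\neq\{0\}\}.
\]
We use two elementary facts. First, $\bigcup_a\Ec_a$ is dense in $\Kc$. Indeed, if $h$ is orthogonal to it, the even extension of $h\,d\rho$ is a tempered measure with zero Fourier transform. Second, products correspond to convolutions, so for $k\in\Ec_\epsilon$
\begin{equation}\label{shift}
k\,\Ec_a\subset\Ec_{a+\epsilon},\qquad k\,\Ec_{a+\epsilon}^\perp\subset\Ec_a^\perp .
\end{equation}
The number $T$ is the exponential type of the even extension of $\rho$, in the sense of \cite{BS}.\footnote{The usual definition also involves the odd functions $m\tilde v(m)$. They do not change the threshold. If $\Ec_a$ is dense in $\Kc$, then by \eqref{shift} the closure of $m\Ec_{a+\epsilon}$ contains $mk\Kc$ for all $k\in\Ec_\epsilon$, and hence all functions vanishing at $m=0$.}

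\section{Localization of the mass profiles}

The first quantization map is
\[
\Sf(\Oc)=\overline{\{Ef:\ f\in C_0^\infty(\Oc)\}} .
\]
We need two further closed real subspaces:
\begin{align*}
\Sf^{\max}(\Oc)&=\overline{\operatorname{span}}\{hEf:\ h\in\Kc,\ f\in C_0^\infty(\Oc)\},\\
\Sf^{\sharp}(\Oc)&=\overline{\operatorname{span}}\{hEg:\ a\geq0,\ h\in\Ec_a^\perp,\ g\in C_0^\infty(\Oc^{(a)})\}.
\end{align*}
The first contains $\Sf(\Oc)$ and is the direct integral $\int^\oplus\Sf_m(\Oc)\,d\rho(m)$ of the subspaces of the free fields. The second contains $\Sf^{\max}(\Oc')$, and is our candidate for $\Sf(\Oc)'$.

The regions $\Oc^{(a)}$ are controlled by the function
\[
\Phi_\Oc(x)=\sup_{y\in\Oc}\,(x-y)^2 .
\]
We have $\inte\{\Phi_\Oc<a^2\}\subset\Oc^{(a)}$ and $\Oc'=\inte\{\Phi_\Oc\leq0\}$. Moreover
\begin{equation}\label{convex}
\Phi_\Oc(x)-x^2=\sup_{y\in\Oc}\,(y^2-2x\cdot y)
\end{equation}
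is convex. Therefore $\Phi_\Oc$ is continuous on the interior of the convex set where it is finite. The same construction is known in the theory of monotone operators as the Fitzpatrick function \cite{Fi}.

\subsection{Profiles in the commutant}

\begin{lemma}\label{outer}
For every open $\Oc$ we have $\Sf^\sharp(\Oc)\subset\Sf(\Oc)'$.
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\Oc)$ and $g\in C_0^\infty(\Oc^{(a)})$. The function $m\mapsto\Delta_m(f,g)$ is even and rapidly decreasing, so
\[
v(s)=\frac1{2\pi}\int_\R\Delta_m(f,g)\,e^{ims}\,dm
\]
is smooth and even. It equals $\iint f(x)\Delta(x-y,s)g(y)\,dx\,dy$, where $\Delta(x,s)$ is the propagator of the massless wave equation with one more space coordinate $s$. This propagator is supported in $\{x^2\geq s^2\}$. On the compact set $\supp f\times\supp g$ we have $(x-y)^2<a^2$, so $\supp v\subset(-a,a)$. Hence $m\mapsto\Delta_m(f,g)$ belongs to $\Ec_a$. By \eqref{comm}, $\sigma(Ef,hEg)=0$ for all $h\in\Ec_a^\perp$.
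\end{proof}

The next lemma will show that some of these vectors do not belong to the causal complement.

\begin{lemma}\label{witness}
Let $X$ and $U$ be open and $0\neq h\in\Kc$. Suppose that $hEg\in\Sf(X')$ for all $g\in C_0^\infty(U)$. Then $U\cap X=\emptyset$. If $h\in\Ec_a^\perp$ for some $a>0$, then no point of $U$ is timelike to a point of $X$.
\end{lemma}

\begin{proof}
By \eqref{comm}, $\Sf(X')\subset\Sf^{\max}(X)'$. So $\int hk\,\Delta_m(f,g)\,d\rho=0$ for all $k\in\Kc$, $f\in C_0^\infty(X)$ and $g\in C_0^\infty(U)$. Letting $f$ and $g$ run over countable dense sets, we find that $\Delta_m$ vanishes on $X-U$ for almost every $m$ with $h(m)\neq0$. This gives the first claim.

A nonzero $h\in\Ec_a^\perp$ with $a>0$ cannot be concentrated at $m=0$, because $\Ec_a$ contains functions that do not vanish there. So $\Delta_m$ vanishes on $X-U$ for some $m>0$, which gives the second claim.
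\end{proof}

\subsection{Profiles in the region}

Let $\hat D_R=\{(x,s):\ |t|+(|\vec x|^2+s^2)^{1/2}<R\}$ be the double cone in one more dimension. The following is a form of Landau's description of the double cone algebras \cite{La}.

\begin{lemma}\label{inner}
If $\supp g\times[-a,a]\subset\hat D_R$ and $k\in\Ec_a$, then $kEg\in\Sf(D_R)$.
\end{lemma}

\begin{proof}
We use the global Holmgren theorem \cite[Theorem 8.6.8]{Ho}. Let $X_1\subset X_2$ be open convex sets, and consider a differential equation with constant coefficients such that every characteristic hyperplane meeting $X_2$ also meets $X_1$. Then a distributional solution in $X_2$ that vanishes in $X_1$ is zero.

Take $\xi\in\Sf(D_R)'$ and $\chi\in C_0^\infty(D_\epsilon)$, and put
\[
w(x,s)=\sigma\big(\xi,\ \cos(ms)\,E\chi(\cdot-x)\big).
\]
This is a smooth solution of the wave equation in $(t,\vec x,s)$. It is even in $s$ and vanishes on $D_{R-\epsilon}\times\{0\}$. Both its Cauchy data vanish there, so $w1_{\{s>0\}}$ is a solution in $X_2=\hat D_{R-\epsilon}$. It vanishes in $X_1=X_2\cap\{s<0\}$.

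A characteristic hyperplane has the form $t=c+n\cdot(\vec x,s)$ with $|n|=1$. If it meets $X_2$, then $|c|<R-\epsilon$, and it contains points of $X_1$ close to $(c,0,0)$. We conclude that $w=0$ on $\hat D_{R-\epsilon}$.

Write $k=\tilde v$ and integrate $w$ against $g(x)v(s)$. For small $\epsilon$ we obtain $\sigma(\xi,kE(\chi*g))=0$. Letting $\chi$ tend to the delta function gives $kEg\in\Sf(D_R)''=\Sf(D_R)$.
\end{proof}

The Poincar\'e group commutes with multiplication by functions of $m$, so the lemma applies to every double cone.

\begin{corollary}\label{max}
We have $\Sf(\Oc)=\Sf^{\max}(\Oc)$ in each of the following cases:
\begin{itemize}
\item[(i)] $T=0$ and $\Oc$ is any open set;
\item[(ii)] $T$ is arbitrary and $\Oc$ is a union of wedges.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Each point of $\Oc$ is the centre of a double cone contained in $\Oc$. For $g$ supported near that point and small $a>0$, Lemma \ref{inner} gives $\Ec_a\,Eg\subset\Sf(\Oc)$. Since $\Ec_a$ is dense in $\Kc$, a partition of unity completes the proof.

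(ii) It suffices to treat $W=\{x^1>|t|\}$. Fix $x\in W$ and $a>0$. The double cone with centre $(0,\vec x+\lambda e_1)$ and radius $x^1+\lambda$ lies in $W$. For large $\lambda$ we have $|t|+(\lambda^2+a^2)^{1/2}<x^1+\lambda$. By Lemma \ref{inner} and a partition of unity, $\Ec_a\,Eg\subset\Sf(W)$ for all $g\in C_0^\infty(W)$. Finally, $\bigcup_a\Ec_a$ is dense.
\end{proof}

\section{First quantization and duality}

\subsection{Duality on causal diamonds}

We call $B\subset\R^d$ an \emph{admissible base} if $\emptyset\neq B\neq\R^d$, $B=\inte\overline B$, and $\partial B$ has $\sigma$-finite $(d-1)$-dimensional Hausdorff measure. It need not be bounded or connected. Its causal diamond is
\[
C(B)=\{(t,\vec x):\ |t|<r_B(\vec x)\},\qquad r_B(\vec x)=\operatorname{dist}(\vec x,\R^d\setminus B).
\]

\begin{theorem}\label{main1}
For every mass measure and every admissible base $B$,
\[
\boxed{\ \Sf(C(B))'=\Sf^\sharp(C(B))\ }
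\]
\end{theorem}

Let us describe the strategy. Put $\Oc=C(B)$ and
\begin{equation}\label{q}
q(\vec x)=\Phi_\Oc(0,\vec x)=\sup_{\vec y\in B}\big(r_B(\vec y)^2-|\vec x-\vec y|^2\big).
\end{equation}
At a point $\vec x\in B$, Lemma \ref{inner} makes the profiles in $\Ec_b$ with $b^2<q(\vec x)$ available inside $\Oc$. Lemma \ref{outer} puts the profiles in $\Ec_b^\perp$ with $b^2>q(\vec x)$ in the commutant. We must show that nothing is lost at the threshold $b^2=q(\vec x)$. Where $q$ increases in some direction, a small translation moves a vector off the threshold. The points where this is impossible form a set that is too small to be seen by $\Ff_\pi$.

The next two lemmas make this precise and are proved in the appendices. We write $B_e=\R^d\setminus\overline B$, and $\Lambda$ for the convex hull of $B_e$.

\begin{lemma}\label{geom}
We have $\{0\}\times B_e\subset\Oc'$, and $\Phi_\Oc$ is finite and continuous near $\{0\}\times\Lambda$. Also $q>0$ on $B$, and $q=\infty$ outside $\overline\Lambda$.

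There is a closed set $Z$ of $\sigma$-finite $(d-1)$-dimensional measure such that every point outside $Z$ has an open neighbourhood $U$ of one of three kinds:
\begin{itemize}
\item[(a)] $U\subset B_e$;
\item[(b)] $U\cap\overline\Lambda=\emptyset$;
\item[(c)] $U\subset B\cap\Lambda$, and there are a unit vector $e$ and $c>0$ such that $q(\vec y+\lambda e)>q(\vec y)$ for all $\vec y\in U$ and $0<\lambda<c$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{approx}
Let $Z\subset\R^d$ be closed and of $\sigma$-finite $(d-1)$-dimensional measure. Every $G\in\Ff_\pi$ is a limit in $\Ff_\pi$ of products $\theta(\vec x)G(\vec x)$, with $\theta$ real valued, that are bounded in $\Kc$ and have compact support disjoint from $Z$. Such a product stays in $\Ff_\pi$ when multiplied by a function in $C_0^\infty(\R^d)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main1}]
One inclusion is Lemma \ref{outer}. For the other, take
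\[
\xi=(F_\xi,G_\xi)\in\Sf(\Oc)',\qquad\eta=(F_\eta,G_\eta)\in\Sf^\sharp(\Oc)' .
\]
It is enough to prove $\sigma(\xi,\eta)=0$, since then $\xi\in\Sf^\sharp(\Oc)''=\Sf^\sharp(\Oc)$. We show that both terms $\langle F_\xi,G_\eta\rangle$ and $\langle F_\eta,G_\xi\rangle$ of \eqref{sympl} vanish.

\emph{Step 1: conditions on the initial data.} Let $b>0$ and $k\in\Ec_b$, and suppose that $q>b^2$ on $\supp u$. By \eqref{q}, each $\vec x\in\supp u$ satisfies $|\vec x-\vec y|^2+b^2<r_B(\vec y)^2$ for some $\vec y\in B$. The double cone with centre $(0,\vec y)$ and radius $r_B(\vec y)$ lies in $\Oc$. So Lemma \ref{inner}, a partition of unity and \eqref{sharp} show that $(u\otimes k,0)$ and $(0,u\otimes k)$ belong to $\Sf(\Oc)$. The set $\{q>b^2\}$ is open, and we obtain:
\begin{itemize}
\item[(A1)] $\langle F_\xi,u\otimes k\rangle=0$ if $k\in\Ec_b$ and $q>b^2$ on $\supp u$;
\item[(A2)] for almost every $\vec y$, $G_\xi(\vec y)\in\Ec_b^\perp$ for all $b>0$ with $b^2<q(\vec y)$.
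\end{itemize}
The exceptional null set in (A2) can be taken independent of $k$ and $b$, because $\Kc$ is separable and rational values of $b$ suffice.

Next put $U_0=B_e$, and $U_b=\{\vec y\in\Lambda:\ q(\vec y)<b^2\}$ for $b>0$. By Lemma \ref{geom} these sets are open and $\{0\}\times U_b\subset\Oc^{(b)}$. The definition of $\Sf^\sharp(\Oc)$ and \eqref{sharp} give in the same way:
\begin{itemize}
\item[(B1)] $\langle F_\eta,u\otimes h\rangle=0$ if $h\in\Ec_b^\perp$, $(1+m)h\in\Kc$ and $\supp u\subset U_b$;
\item[(B2)] for almost every $\vec y$, $G_\eta(\vec y)\in\overline{\Ec_b}$ for all $b\geq0$ with $\vec y\in U_b$.
\end{itemize}

\emph{Step 2: localization.} Let $(F,G)$ be either $(F_\xi,G_\eta)$ or $(F_\eta,G_\xi)$. Conditions (A2) and (B2) survive multiplication by scalar functions of $\vec y$. By Lemma \ref{approx} and a finite partition of unity, we may therefore assume that $G$ is bounded and has compact support in a neighbourhood $U$ of one of the kinds (a), (b), (c).

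Choose nonnegative mollifiers of integral one: $j_\epsilon$ supported in the ball of radius $\epsilon$ in $\R^d$, and $v_\epsilon$ even and supported in $(-\epsilon,\epsilon)$. Put $k_\epsilon=\tilde v_\epsilon\in\Ec_\epsilon$. For $\vec z\in\R^d$ consider the Bochner integral in $\Ff_\pi$
\[
G_{\epsilon,\vec z}=\int j_\epsilon(\cdot-\vec y-\vec z)\otimes k_\epsilon G(\vec y)\;d^dy .
\]
Its Fourier transform is $\hat G$ times $(2\pi)^{d/2}\hat\jmath_\epsilon(\vec p)k_\epsilon(m)e^{-i\vec p\cdot\vec z}$. This multiplier has modulus at most one and tends to one pointwise as $\epsilon,\vec z\to0$. Thus $G_{\epsilon,\vec z}\to G$ in $\Ff_\pi$. It suffices to find arbitrarily small $\vec z$ such that, for all small $\epsilon$,
\begin{equation}\label{goal}
\big\langle F,\ j_\epsilon(\cdot-\vec y-\vec z)\otimes k_\epsilon G(\vec y)\big\rangle=0\qquad\text{for almost every }\vec y\in\supp G .
\end{equation}
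As $k_\epsilon$ decreases rapidly, the left side is continuous in $G(\vec y)\in\Kc$.

\emph{Step 3: the three kinds of neighbourhood.} In case (a), $G=0$ for the first pair by (B2) with $b=0$. For the second pair, \eqref{goal} with $\vec z=0$ is (B1) with $b=0$.

In case (b) we have $q=\infty$ on $U$. For the second pair, (A2) and the density of $\bigcup_b\Ec_b$ give $G=0$. For the first pair, approximate $G(\vec y)$ by elements of $\bigcup_b\Ec_b$. Then \eqref{shift} and (A1) give \eqref{goal} with $\vec z=0$.

In case (c) the function $\alpha=\sqrt q$ is positive and continuous on $U$. Fix $\lambda\in(0,c)$ so small that $\supp G\pm\lambda e\subset U$. By compactness there is $\kappa>0$ such that
\[
\alpha(\vec y-\lambda e)+4\kappa\leq\alpha(\vec y)\leq\alpha(\vec y+\lambda e)-4\kappa,\qquad\vec y\in\supp G .
\]
For all small $\epsilon<\kappa$, the closed balls of radius $\epsilon$ around $\vec y\pm\lambda e$ lie in $U$. By uniform continuity we also have $\alpha>\alpha(\vec y)+3\kappa$ on the ball around $\vec y+\lambda e$, and $\alpha<\alpha(\vec y)-3\kappa$ on the ball around $\vec y-\lambda e$.

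For the first pair take $\vec z=\lambda e$. By (B2), $G(\vec y)$ is a limit of elements $k\in\Ec_{\alpha(\vec y)+\kappa}$. By \eqref{shift}, $k_\epsilon k\in\Ec_{\alpha(\vec y)+2\kappa}$. Hence (A1) gives \eqref{goal}.

For the second pair take $\vec z=-\lambda e$. By (A2), $G(\vec y)\in\Ec^\perp_{\alpha(\vec y)-\kappa}$. By \eqref{shift}, $k_\epsilon G(\vec y)\in\Ec^\perp_{\alpha(\vec y)-2\kappa}$. The ball around $\vec y-\lambda e$ lies in $U_{\alpha(\vec y)-2\kappa}$, so (B1) gives \eqref{goal}.

Since $\lambda$ can be arbitrarily small, the proof is complete.
\end{proof}

\begin{corollary}\label{cases}
If $T=0$, then $\Sf(C(B))'=\Sf(C(B)')$ for every admissible base. For any $T$ and any wedge $W$, $\Sf(W)'=\Sf(W')$.
\end{corollary}

\begin{proof}
If $T=0$, only $a=0$ contributes to $\Sf^\sharp(\Oc)$. So $\Sf^\sharp(\Oc)=\Sf^{\max}(\Oc')$, and Corollary \ref{max}(i) applies.

The wedge $W=\{x^1>|t|\}$ is the diamond of a half-space. Sending $y$ to infinity along the two null directions of its boundary shows that $\Phi_W(x)=\infty$ when $x^1+|t|>0$. Hence $W^{(a)}=W'$ for all $a$, and $\Sf^\sharp(W)=\Sf^{\max}(W')=\Sf(W')$ by Corollary \ref{max}(ii).
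\end{proof}

The second statement is the known wedge duality \cite{BW,GY}.

\subsection{Duality for positive type}

We now turn to arbitrary open regions. No regularity of the boundary is assumed here.

\begin{theorem}\label{main2}
Let $T>0$, and let $\Oc$ be open with $\Oc$ and $\Oc'$ nonempty. If $\Sf(\Oc)'=\Sf(\Oc')$, then $\Oc''$ is a wedge and $\Sf(\Oc)=\Sf(\Oc'')$.
\end{theorem}

The point is that duality forces $\Phi_\Oc$ to jump at the boundary of $\Oc'$, while a convex function can jump only at the boundary of its domain.

\begin{lemma}\label{conv}
Let $T>0$, and let $X$ be open with $X$ and $X'$ nonempty. If $\Sf(X)'=\Sf(X')$, then $X'$ is convex.
\end{lemma}

\begin{proof}
Let $C=\inte\{\Phi_X<\infty\}$. By \eqref{convex}, $C$ is convex and $\Phi_X$ is continuous on it. It contains $X'$, where $\Phi_X\leq0$. Choose $0<a<T$ and $0\neq h\in\Ec_a^\perp$.

Suppose that $\Phi_X$ is positive somewhere in $C$. By the intermediate value theorem there is $x_0\in C$ with $0<\Phi_X(x_0)<a^2$. Then $x_0\in X^{(a)}$, and $x_0$ is timelike to some point of $X$. But Lemma \ref{outer} and the hypothesis give
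\[
hEg\in\Sf(X)'=\Sf(X')\qquad\text{for all }g\in C_0^\infty(X^{(a)}),
\]
which contradicts Lemma \ref{witness}. So $\Phi_X\leq0$ on the open set $C$, and $X'=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $P=\Oc'$ and $Q=\Oc''$. Then $\Oc\subset Q$, $P'=Q$ and $Q'=P$. By locality and the hypothesis,
\[
\Sf(\Oc)\subset\Sf(Q)\subset\Sf(P)'=\Sf(\Oc).
\]
Thus $\Sf(\Oc)=\Sf(Q)$, and both $P$ and $Q$ satisfy duality. By Lemma \ref{conv} both are convex.

It remains to separate $P$ and $Q$ by a wedge. This fact is known \cite{TW}, and we include the short argument. The open convex set $Q-P$ consists of spacelike vectors, so it is disjoint from the forward and backward cones. The Hahn--Banach theorem gives linear forms $\ell_\pm$, nonnegative on the forward cone, with $\ell_+>0>\ell_-$ on $Q-P$. They are linearly independent.

In the plane that they span, the forms that are nonnegative on the forward cone make up a pointed sector containing $\ell_\pm$. Its two edges are null. They are generated by
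\[
n_+=\ell_+-\beta_+\ell_-,\qquad n_-=\ell_--\beta_-\ell_+,\qquad\beta_\pm\geq0 .
\]
Hence $n_+>0>n_-$ on $Q-P$. As $P$ and $Q$ are open, there are constants $c_\pm$ such that
\[
Q\subset W:=\{n_+>c_+,\ n_-<c_-\},\qquad P\subset\{n_+<c_+,\ n_->c_-\}=W'.
\]
The set $W$ is a wedge, and $W=W''\subset P'=Q$. Therefore $Q=W$.
\end{proof}

\section{Second quantization and Haag duality}

\subsection{Second quantization}

Let $\chi(\xi)$ be the Segal field on the symmetric Fock space over $L$. For a closed real subspace $Y$ put $\mathcal R(Y)=\{e^{i\chi(\xi)}:\xi\in Y\}''$. The same algebra is generated by any real subspace dense in $Y$. We use Araki's theorem \cite{A63} (see also \cite{EO,GP}), which holds for any one-particle space and all closed real subspaces:
\begin{equation}\label{araki}
\mathcal R(Y)'=\mathcal R(Y'),\qquad\quad \mathcal R(Y_1)\subset\mathcal R(Y_2)\iff Y_1\subset Y_2 .
\end{equation}
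The generalized free field is $\phi(f)=\chi(Ef)$, and its net is $N(\Oc)=\mathcal R(\Sf(\Oc))$. The weighted fields of the Introduction are $\phi_h(g)=\chi(hEg)$.

\subsection{The commutant and the regions of duality}

\begin{theorem}\label{main}
Let $\rho$ be any mass measure, with type $T$.
\begin{itemize}
\item[(I)] If $\Oc=C(B)$ with $B$ admissible, then
\[
N(\Oc)'=\{e^{i\phi_h(g)}:\ a\geq0,\ h\in\Ec_a^\perp,\ g\in C_0^\infty(\Oc^{(a)})\}''.
\]
\item[(II)] Let $\Oc$ be open with $\Oc$ and $\Oc'$ nonempty. If $T=0$, Haag duality holds for $\Oc$ if and only if it holds for $\Oc$ in the free theory of mass $m$, for $\rho$-almost every $m$. If $T>0$, it holds if and only if $\Oc''$ is a wedge and $N(\Oc)=N(\Oc'')$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (I) follows from Theorem \ref{main1} and \eqref{araki}. For (II), note that by \eqref{araki} Haag duality is equivalent to $\Sf(\Oc)'=\Sf(\Oc')$.

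Let $T=0$. By Corollary \ref{max}(i),
\[
\Sf(\Oc)=\int^\oplus\Sf_m(\Oc)\,d\rho,\qquad\Sf(\Oc')=\int^\oplus\Sf_m(\Oc')\,d\rho .
\]
The symplectic complement of $Y$ is the real orthogonal complement of $iY$, so it can be taken fibrewise. Two direct integrals of subspaces agree if and only if their fibres agree almost everywhere. This proves the first case.

Let $T>0$. Necessity is Theorem \ref{main2}. Conversely, suppose that $\Oc''=W$ is a wedge and $N(\Oc)=N(W)$. Then $\Oc'=W'$, and Corollary \ref{cases} gives $N(\Oc)'=N(W)'=N(\Oc')$.
\end{proof}

\begin{corollary}
Suppose that Haag duality holds for one open region $\Oc$ such that $\Oc$ and $\Oc'$ are nonempty and $\Oc''$ is not a wedge. Then $T=0$, and duality holds for every causal diamond with admissible base.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main}(II), Corollary \ref{cases} and \eqref{araki}.
\end{proof}

\begin{remark}
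The hypothesis on $\partial B$ in part (I) is used only to discard a set of zero capacity in Lemma \ref{approx}. It covers all piecewise smooth and all Lipschitz boundaries. We do not claim formula (I) for rougher bases, or for regions that have no base in a spacelike hyperplane. Part (II) has neither restriction.
\end{remark}

\subsection{The size of the violation}

The dual algebra $N(D_r')'$ always contains $N(D_r)$. We can say exactly how much the double cone must be enlarged to reverse the inclusion.

\begin{theorem}\label{pyth}
For $r,R>0$,
\[
\boxed{\ N(D_r')'\subset N(D_R)\iff R^2\geq r^2+T^2\ }
\]
In particular, if $T=\infty$ the dual algebra of a double cone is not contained in the algebra of any bounded region.
\end{theorem}

\begin{proof}
We first compute $D_R^{(a)}$. Maximizing over $y\in D_R$ with $|\vec y|=\lambda$ gives
\[
\Phi_{D_R}(x)=\sup_{0\leq\lambda<R}\big(R+|t|-|\vec x|\big)\big(R+|t|+|\vec x|-2\lambda\big).
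\]
This equals $(R+|t|)^2-|\vec x|^2$ when $|\vec x|\leq R+|t|$, and it is negative otherwise. Hence
\begin{equation}\label{Da}
D_R^{(a)}=\{(R+|t|)^2<|\vec x|^2+a^2\}.
\end{equation}
By \eqref{araki} and Theorem \ref{main1}, the inclusion of algebras is equivalent to $\Sf^\sharp(D_R)\subset\Sf(D_r')$.

Suppose that $R^2\geq r^2+T^2$. Only values $a\leq T$ contribute to $\Sf^\sharp(D_R)$. For them, points of $D_R^{(a)}$ satisfy
\[
|\vec x|^2>(R+|t|)^2-T^2\geq(r+|t|)^2,
\]
so $D_R^{(a)}\subset D_r'$. Thus $\Sf^\sharp(D_R)\subset\Sf^{\max}(D_r')$. Since $D_r'$ is a union of wedges, this space is $\Sf(D_r')$ by Corollary \ref{max}(ii).

Suppose that $R^2<r^2+T^2$. Choose $a\geq0$ with $R^2<r^2+a^2$ and $0\neq h\in\Ec_a^\perp$. By \eqref{Da}, $D_R^{(a)}$ meets $D_r$. By Lemma \ref{witness}, some vector $hEg$ with $g\in C_0^\infty(D_R^{(a)})$ is not in $\Sf(D_r')$.
\end{proof}

Thus $T$ can be read off from the net of algebras alone.

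\subsection{Examples and counterexamples of the duality}

All three possibilities $T=0$, $0<T<\infty$ and $T=\infty$ occur.

\emph{Exponential decay.} Suppose that $\int e^{\epsilon m}d\rho<\infty$ for some $\epsilon>0$. For $h\in\Kc$ the function $\int h\cos(ms)\,d\rho$ is real analytic in $s$, so $T=0$. For $\rho=\delta_m$, including $m=0$, Theorem \ref{main}(I) is the duality of the free scalar field on causal diamonds.

\emph{A Kaluza--Klein tower.} Let $\rho=\sum_{n\geq1}\delta_{\pi n/\ell}$. As $h$ runs over $\Kc$, the series $\sum_nh_n\cos(\pi ns/\ell)$ runs over all even, $2\ell$-periodic, locally square integrable functions of mean zero. Such a function can vanish on $(-a,a)$ without being zero exactly when $a<\ell$. So $T=\ell$. Each field of the tower satisfies duality on all admissible diamonds, but their sum satisfies it on none except the wedges. The smallest concentric double cone whose algebra contains $N(D_r')'$ has radius $(r^2+\ell^2)^{1/2}$.

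\emph{Conformal fields.} Let $d\rho=m^\gamma dm$ with $\gamma>-1$. Given $a$, take a nonzero even test function $v$ supported outside $[-a,a]$, and an integer $n$ with $2n\geq\gamma$ and $n\geq0$. Then $h=m^{2n-\gamma}\tilde v$ belongs to $\Kc$. Its cosine transform with respect to $\rho$ is a multiple of $v^{(2n)}$, so $h$ has gap $a$. Hence $T=\infty$, and again only wedges satisfy duality. This is compatible with the duality of double cones in conformal theories, where the complement is taken in the compactified spacetime (see \cite{BCM}).

For other measures, $T$ can be estimated or computed by the results in \cite{BS,Po}.

\appendix

\section{The geometry of the base}

We prove Lemma \ref{geom}. Since $B=\inte\overline B\neq\R^d$, the set $B_e$ is nonempty and its closure is $\R^d\setminus B$.

Let $\vec x\in B_e$ and $\epsilon=\operatorname{dist}(\vec x,B)>0$. Then $|\vec x-\vec y|\geq r_B(\vec y)+\epsilon$ for all $\vec y\in B$, so $(0,\vec x)\in\Oc'$. The convex function \eqref{convex} is finite on $\Oc'$, and therefore on its convex hull. That hull is open and contains $\{0\}\times\Lambda$, which gives the continuity statement. From \eqref{q} we also read off that $q\geq r_B^2>0$ on $B$ and $q\leq0$ outside $B$.

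If $\vec x\notin\overline\Lambda$, then $\vec x$ lies in an open half-space contained in $B$. Let $n$ be its inner unit normal and $\epsilon$ the distance from $\vec x$ to its boundary. Taking $\vec y=\vec x+\lambda n$ in \eqref{q} gives $q(\vec x)\geq(\lambda+\epsilon)^2-\lambda^2$ for all $\lambda>0$. So $q(\vec x)=\infty$.

The function $\psi(\vec x)=q(\vec x)+|\vec x|^2$ is convex, and finite on $\Lambda$. Let $\partial\psi$ be its subdifferential, and set
\[
\Gamma=\{\vec x\in B\cap\Lambda:\ 2\vec x\in\partial\psi(\vec x)\},\qquad Z=\partial B\cup\partial\Lambda\cup\Gamma .
\]
The subdifferential has closed graph, so $\Gamma$ is closed in $B\cap\Lambda$ and $Z$ is closed. The boundary of the convex set $\Lambda$ has locally finite $(d-1)$-dimensional measure.

To estimate $\Gamma$, let $\vec x\in\Gamma$. The subgradient inequality reads $q(\vec z)\geq q(\vec x)-|\vec z-\vec x|^2$ for all $\vec z$. Taking for $\vec z$ a nearest point of $\R^d\setminus B$, we get $q(\vec x)\leq r_B(\vec x)^2$. If $r_B$ were differentiable at $\vec x$, its gradient $n$ would be a unit vector. For small $\lambda>0$ we would then have
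\[
q(\vec x)\geq r_B(\vec x+\lambda n)^2-\lambda^2>r_B(\vec x)^2,
\]
a contradiction. Hence the finite convex function
\[
|\vec x|^2-r_B(\vec x)^2=\sup_{\vec z\notin B}\,(2\vec x\cdot\vec z-|\vec z|^2)
\]
is not differentiable at any point of $\Gamma$. The set where a finite convex function on $\R^d$ is not differentiable is covered by countably many Lipschitz hypersurfaces \cite{Za}. So $Z$ has $\sigma$-finite $(d-1)$-dimensional measure.

A point $\vec x_0\notin Z$ lies in $B_e$, outside $\overline\Lambda$, or in $(B\cap\Lambda)\setminus\Gamma$. The first two cases give (a) and (b). In the third, the compact convex set $\partial\psi(\vec x_0)-2\vec x_0$ does not contain the origin. By separation and upper semicontinuity of $\partial\psi$, there are a unit vector $e$, a constant $c>0$ and a neighbourhood $U\subset B\cap\Lambda$ of $\vec x_0$ such that
\[
e\cdot(\zeta-2\vec y)\geq c\qquad\text{for all }\vec y\in U,\ \zeta\in\partial\psi(\vec y).
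\]
The subgradient inequality at $\vec y$ gives $q(\vec y+\lambda e)\geq q(\vec y)+c\lambda-\lambda^2$ for $\lambda>0$. This proves (c). \qed

\section{Approximation of initial conditions}

We prove Lemma \ref{approx}. Define
\[
[G]^2=\iint\frac{|G(\vec x)-G(\vec y)|_\rho^2}{|\vec x-\vec y|^{d+1}}\,d^dx\,d^dy .
\]
By Plancherel's theorem, $[G]^2$ is a constant multiple of $\int|\vec p|\,|\hat G|^2d^dp\,d\rho$. So $\|G\|_\pi^2$ is equivalent to
\begin{equation}\label{equiv}
[G]^2+\int m\,G(\vec x,m)^2\,d^dx\,d\rho .
\end{equation}
For $d\geq2$, Hardy's inequality for $|\vec p|$ \cite{He}, integrated over $m$, gives
\begin{equation}\label{hardy}
\int|G(\vec x)|_\rho^2\,|\vec x|^{-1}d^dx\leq C\,[G]^2,\qquad G\in\Ff_\pi .
\end{equation}
For a scalar function $\theta$ we have
\begin{equation}\label{prod}
[\theta G]^2\leq2\iint\theta(\vec x)^2\,\frac{|G(\vec x)-G(\vec y)|_\rho^2}{|\vec x-\vec y|^{d+1}}\,d^dx\,d^dy+2\int|G(\vec y)|_\rho^2\,V_\theta(\vec y)\,d^dy,
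\end{equation}
where $V_\theta(\vec y)=\int|\theta(\vec x)-\theta(\vec y)|^2|\vec x-\vec y|^{-d-1}d^dx$.

We approximate $G$ in three steps. In each of them, the second term of \eqref{equiv} for the error tends to zero by dominated convergence. So only $[\,\cdot\,]$ needs attention.

\emph{Compact support.} Take $\chi\in C_0^\infty(\R^d)$ equal to one near the origin, and let $\theta_n=1-\chi(\cdot/n)$. Since $V_\chi(\vec y)\leq C(1+|\vec y|)^{-d-1}$, we have
\[
V_{\theta_n}(\vec y)=n^{-1}V_\chi(\vec y/n)\leq C\min(n^{-1},|\vec y|^{-1}).
\]
By \eqref{prod}, \eqref{hardy} and dominated convergence, $[\theta_nG]\to0$. So we may assume that $G$ has compact support.

\emph{Boundedness.} Let $G_n=\min(1,n/|G|_\rho)\,G$. This is $G$ followed by the projection onto a ball of $\Kc$, which is a contraction. The increments of $G-G_n$ are therefore at most twice those of $G$, and they tend to zero pointwise. So $[G-G_n]\to0$, and we may assume that $G$ is bounded.

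\emph{Removal of $Z$.} A set of finite $(d-1)$-dimensional measure in $\R^d$ has zero Bessel capacity $C_{1/2,2}$ \cite[Theorem 5.1.9]{AH}. This capacity is countably subadditive, so the compact set $Z\cap\supp G$ has capacity zero. By definition, there are real Schwartz functions $f_n\geq1$ on it with $\|f_n\|_{H^{1/2}}\to0$.

Put $\theta_n=\min(1,\max(0,2f_n))$. Then $\theta_n=1$ near $Z\cap\supp G$, and $\int V_{\theta_n}\leq4\int V_{f_n}\to0$. Along a subsequence, $\theta_n\to0$ almost everywhere. The first term of \eqref{prod} tends to zero by dominated convergence, and the second because $G$ is bounded. Hence $(1-\theta_n)G\to G$, and these functions have compact support disjoint from $Z$.

The last assertion of the lemma follows from \eqref{prod}, because $V_\theta$ is integrable for $\theta\in C_0^\infty(\R^d)$. \qed

\end{document}
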